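\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{lemdefi}[thm]{Lemma-Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Bigc}{\operatorname{Big}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\bN}{\widetilde{N}^1}
\newcommand{\hW}{\widehat{W}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
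\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf k}}

\begin{document}
\title{Numerical action for commuting rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a commutative semigroup acting by dominant rational maps on a projective variety of dimension $d$. We construct $d$ characters of $\Gamma$ whose values at each $f\in\Gamma$ are, with multiplicities, the ratios $\la_i(f)/\la_{i-1}(f)$ of consecutive dynamical degrees.

We prove that these characters form the joint spectrum of $\Gamma$ for the cone of big b-divisor classes. When $\Gamma$ acts by endomorphisms, the joint spectrum for the ample cone consists of the characters attached to the periodic subvarieties. For the iterates of one surjective endomorphism, these two statements are theorems of Xie.

The characters also exist on a finite index subgroup of any solvable group of birational maps. As an application, the rank bound of Dinh--Sibony and Zhang extends from automorphisms to pseudo-automorphisms.
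\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\bk$ and an integral projective variety $X$ over $\bk$ of dimension $d\geq1$. The real N\'eron--Severi space $N^1(X)_\R$ contains the open cones $\Amp(X)\subseteq\Bigc(X)$, and every surjective endomorphism $f$ of $X$ preserves both. In \cite{Xie25}, Xie found the numbers $\alpha>0$ for which the image of $f^*-\alpha$ misses one of these cones, and expressed them through dynamical degrees. We solve the same problem for an arbitrary family of commuting maps. In the case of the big cone, the maps are only assumed to be rational.

There are two obstacles. For a rational map, pullback on $N^1(X)_\R$ is not compatible with iteration, so Jordan normal forms are not available. For a family of maps, the answer should be a set of characters, whereas dynamical degrees are not multiplicative under composition.

\subsection{Spectrum for a commutative semigroup}
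A \emph{character} of a non-empty semigroup $\Gamma$ is a homomorphism $\chi:\Gamma\to(\R_{>0},\times)$. Suppose that $\Gamma$ is commutative and acts linearly on a real vector space $W$, and write $f^*$ for the action of $f\in\Gamma$. Put
$$I_\chi(W):=\sum_{f\in\Gamma}(f^*-\chi(f))W.$$

\begin{defi}
For a cone $\sC\subseteq W$, the \emph{joint spectrum} $\Sp(\Gamma,\sC)$ is the set of characters $\chi$ such that $I_\chi(W)\cap\sC=\emptyset$.
\end{defi}

If $\Gamma$ is generated by $f$, then $I_\chi(W)=(f^*-\chi(f))W$, and we recover the spectrum $\Sp(f^*,\sC)$ of \cite{Xie25}.

Rational maps act on the space of numerical classes of Cartier b-divisors
$$\bN(X):=\varinjlim_{X'}N^1(X')_\R,$$
where $X'$ runs over the projective varieties with a birational morphism to $X$. Intersection numbers, and the notions of nef, big and pseudo-effective class, pass to this limit. A dominant rational self-map $f$ induces a linear map $f^*$ of $\bN(X)$, and $(f\circ h)^*=h^*f^*$. Actions of semigroups on $X$ are not assumed to be faithful.

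\subsection{Lyapunov characters}
For a dominant rational self-map $f$ and a big and nef class $L$, the dynamical degrees are
$$\la_i(f)=\lim_{n\to\infty}\big(((f^n)^*L)^i\cdot L^{d-i}\big)^{1/n},\qquad i=0,\dots,d;$$
see \cite{DS05,Dang20,Truong20}. The ratios $\mu_i(f):=\la_i(f)/\la_{i-1}(f)$ are the \emph{cohomological Lyapunov exponents} of \cite{Xie24,Xie25}. They satisfy $\mu_1(f)\geq\dots\geq\mu_d(f)$.

\begin{defi}
Let a semigroup $\Gamma$ act on $X$ by dominant rational maps. Characters $\chi_1,\dots,\chi_d$ of $\Gamma$ are \emph{Lyapunov characters} of the action if, for every $f\in\Gamma$, the list $\chi_1(f),\dots,\chi_d(f)$ is a rearrangement of $\mu_1(f),\dots,\mu_d(f)$.
\end{defi}

They are unique up to order when they exist (Lemma \ref{lemsep}). For commuting monomial maps, they are the absolute values of the joint eigenvalues of the exponent matrices, by \cite{FW12,Lin12}. Our first result shows that this picture is general.

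\begin{thm}\label{thmcharintro}
\begin{enumerate}
\item[(i)] Every action of a commutative semigroup on $X$ by dominant rational maps has Lyapunov characters.
\item[(ii)] Every virtually solvable subgroup of $\Bir(X)$ contains a subgroup of finite index which has Lyapunov characters.
\end{enumerate}
\end{thm}

For instance, if $f$ and $h$ commute, there is a permutation $\tau$ such that
$$\la_k(f^a\circ h^b)=\max_{\#I=k}\ \prod_{i\in I}\mu_i(f)^a\mu_{\tau(i)}(h)^b\qquad\text{for all }k\text{ and all }a,b\geq0.$$

\subsection{Main results}
We begin with the big cone.

\begin{thm}\label{thmbigintro}
Let a commutative semigroup $\Gamma$ act on $X$ by dominant rational maps, with Lyapunov characters $\chi_1,\dots,\chi_d$. Let $W\subseteq\bN(X)$ be a $\Gamma$-stable subspace whose cone $\Bigc(W)$ of big classes is non-empty. Then
$$\Sp(\Gamma,\Bigc(W))=\{\chi_1,\dots,\chi_d\}.$$
For every other character $\chi$, there are $f\in\Gamma$ and $N\in W$ such that $f^*N-\chi(f)N$ is big.
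\end{thm}

Taking for $\Gamma$ the iterates of a surjective endomorphism and $W=N^1(X)_\R$ gives \cite[Theorem 1.4]{Xie25}. Taking $W=\bN(X)$ shows that a dominant rational map $f$ is cohomologically hyperbolic, meaning that $\mu_i(f)\neq1$ for all $i$, exactly when $f^*N-N$ is big for some $N\in\bN(X)$.

For one rational map, the inclusion $\subseteq$ already follows from Xie's recursive inequality \cite[Theorem 3.7]{Xie24}. The proof of the opposite inclusion in \cite{Xie25} uses exponential polynomials, and so needs a finite-dimensional invariant space. Other results on a single rational map include the spectral interpretation of the $\la_i(f)$ by Dang and Favre \cite{DF21} and the degree asymptotics of Hu \cite{Hu26}.

Theorems \ref{thmcharintro} and \ref{thmbigintro} also hold for dominant meromorphic self-maps of compact K\"ahler manifolds (Remark \ref{remkahler}).

\medskip

We turn to the ample cone, and let $\Gamma$ act by surjective endomorphisms. An irreducible closed subvariety $V$ is \emph{$\Gamma$-periodic} if there is $r\geq1$ with $f^r(V)=V$ for all $f\in\Gamma$. Then $f\mapsto f^r|_V$ is an action of $\Gamma$ on $V$. Let $\chi_{V,1},\dots,\chi_{V,\dim V}$ be the $r$-th roots of its Lyapunov characters. By uniqueness, they do not depend on $r$, up to order.

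\begin{thm}\label{thmampintro}
Let a commutative semigroup $\Gamma$ act on $X$ by surjective endomorphisms. Then
$$\Sp(\Gamma,\Amp(X))=\bigcup_V\{\chi_{V,1},\dots,\chi_{V,\dim V}\},$$
where $V$ runs over the $\Gamma$-periodic subvarieties of positive dimension.
\end{thm}

The case of one generator is \cite[Theorem 1.5]{Xie25}, which is proved there using generated cycles and a weak form of the dynamical Mordell--Lang conjecture. Our proof needs neither. We also obtain the following joint version of \cite[Theorem 1.3]{Xie25} for these two cones. Let $E_\chi\subseteq N^1(X)_\R$ be the joint generalized eigenspace of a character $\chi$.

\begin{cor}\label{coreigen}
In the setting of Theorem \ref{thmampintro}, let $\sC$ be $\Bigc(X)$ or $\Amp(X)$, and let $S$ be a set of characters. Then $\bigoplus_{\chi\in S}E_\chi$ meets $\sC$ if and only if $S\supseteq\Sp(\Gamma,\sC)$. In particular, the sum of the generalized eigenspaces of the Lyapunov characters contains a big class.
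\end{cor}

To prove Theorem \ref{thmcharintro}, we cut the intersection form down by limits of nef classes, one at a time, keeping it invariant up to scalars. This adapts the construction of Dinh and Sibony \cite{DS04} and the quasi-nef sequences of Zhang \cite{Zhang09}, which produce characters detecting the automorphisms of zero entropy. The new step is Theorem \ref{thmdelete}: each cut deletes exactly one exponent and leaves the others unchanged. It resembles the product formula of Dinh and Nguy\^en \cite{DN11}, but it requires no invariant fibration.

\subsubsection{Groups of birational maps}
For $G\subseteq\Bir(X)$, let $G_0$ be the set of $g\in G$ with $\la_1(g)=1$. A \emph{pseudo-automorphism} is a birational self-map which is an isomorphism in codimension one.

\begin{cor}\label{corgroups}
Let $G$ be a subgroup of $\Bir(X)$.
\begin{enumerate}
\item[(i)] If $G$ is virtually solvable, it has a subgroup $H$ of finite index such that $H_0$ is a normal subgroup of $H$ and $H/H_0$ embeds in $\R^{d-1}$.
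\item[(ii)] Assume that $\bk$ is algebraically closed, $X$ is smooth and $G$ consists of pseudo-automorphisms. Then $G$ contains either a non-abelian free group, or a subgroup $H$ of finite index such that $H_0$ is a normal subgroup of $H$ and $H/H_0\simeq\Z^r$ with $r\leq d-1$.
\end{enumerate}
\end{cor}

Part (ii) applies to every subgroup of $\Bir(X)$ when $X$ is a complex projective manifold with nef canonical class, for example a Calabi--Yau manifold. For automorphisms, it was proved in \cite{DS04} for commutative groups, conjectured in \cite{KOZ09}, proved in \cite{Zhang09}, and extended to every characteristic in \cite{Hu20}. See \cite{Og14} for birational maps of hyperk\"ahler manifolds. We do not prove that the image of $H/H_0$ in (i) is discrete, so we obtain no bound on its rank for general birational groups.

\section{Linear algebra for positive forms}

\subsection{Characters and fixed rays}

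\begin{lem}\label{lemsep}
Given finitely many distinct characters of a semigroup $\Gamma$, there is $f\in\Gamma$ at which they take distinct values. Consequently, if two finite lists of characters have the same values up to order at every $f\in\Gamma$, then they agree up to order.
\end{lem}
\begin{proof}
Taking logarithms of quotients, we must find $f$ at which given non-zero homomorphisms $u_1,\dots,u_s:\Gamma\to\R$ are all non-zero. Argue by induction on $s$. If $f$ works for $u_1,\dots,u_{s-1}$ and $u_s(h)\neq0$, then $f^nh$ works for $u_1,\dots,u_s$ for all but finitely many $n\geq1$. For the second assertion, separate the distinct characters occurring in the two lists.
\end{proof}

The next lemma is a standard form of the Krein--Rutman theorem.

\begin{lem}\label{lemray}
Let $K\neq\{0\}$ be a closed convex cone in a Hausdorff locally convex space. Assume that some continuous linear form $\ell$ is positive on $K\setminus\{0\}$ and that $K\cap\{\ell=1\}$ is compact. Then any family of continuous linear maps which preserve $K\setminus\{0\}$ and commute on $K$ has a common eigenvector in $K$.
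\end{lem}
\begin{proof}
By compactness and Zorn's lemma, we may assume that $K$ is minimal among the non-zero closed convex cones stable under the family. Let $T$ be in the family. The Schauder--Tychonoff theorem gives a fixed point of $v\mapsto Tv/\ell(Tv)$ on $K\cap\{\ell=1\}$. So $K\cap\ker(T-c)\neq\{0\}$ for some $c>0$. This subcone is stable under the family, hence equals $K$. Thus every $T$ acts on $K$ by a scalar.
\end{proof}

\subsection{Positive forms}
In the rest of this section, $W$ is a real vector space, possibly of infinite dimension, with two convex cones $\sA\subseteq\sP$, where $0\in\sP$. We write $D\leq D'$ when $D'-D\in\sP$. We assume that
\begin{equation}\label{eqspace}
W=\sA-\sA,\quad\text{and for all }A,B\in\sA\text{ there is }c>0\text{ with }B\leq cA.
\end{equation}
An \emph{automorphism} of $W$ is a linear bijection $g$ with $g\sA=\sA$ and $g\sP=\sP$. In the applications, $\sA$ consists of the big and nef classes and $\sP$ of the pseudo-effective classes. Fix $L\in\sA$. The arguments of a symmetric multilinear form are written as a product.

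\begin{defi}
For $m\geq1$, let $\sF_m$ be the set of symmetric $m$-linear forms $\Omega$ on $W$ such that:
\begin{enumerate}
\item[(F1)] $\Omega(EA_2\cdots A_m)\geq0$ for all $E\in\sP$ and $A_2,\dots,A_m\in\sA$;
\item[(F2)] if $m\geq2$, then for all $A,B,C\in\sA$ and every product $\Theta$ of $m-2$ elements of $\sA$,
$$\Omega(BC\Theta)\,\Omega(A^2\Theta)\leq2\,\Omega(AB\Theta)\,\Omega(AC\Theta).$$
\end{enumerate}
Put $\sF_0:=\R_{\geq0}$. A \emph{positive $m$-form} is a non-zero element of $\sF_m$.
\end{defi}

This is close to the finite-dimensional Hodge--Lorentz packages of \cite{HJ26,Hu26}. We give forms the topology of pointwise convergence, for which $\sF_m$ is closed.

By (F1), each $\Omega\in\sF_m$ is non-decreasing in every argument on $\sA^m$. Together with \eqref{eqspace}, this gives $|\Omega(D_1\cdots D_m)|\leq c\,\Omega(L^m)$, where $c$ depends only on $L$ and the $D_i\in W$. Hence a positive form is strictly positive on $\sA^m$. By Tychonoff's theorem, $\{\Omega\in\sF_m\mid\Omega(L^m)=1\}$ is compact. So Lemma \ref{lemray} applies to every non-zero closed convex cone contained in $\sF_m$.

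Let $\Omega$ be a positive $m$-form with $m\geq1$. For $A\in\sA$, the contraction $\Omega\cdot A$ is a positive $(m-1)$-form. Define
$$K(\Omega):=\text{the closure of }\{\Omega\cdot A\mid A\in\sA\}.$$
It is a non-zero closed convex cone contained in $\sF_{m-1}$.

An automorphism $g$ acts on forms by $(\Omega\circ g)(D_1\cdots D_m)=\Omega(gD_1\cdots gD_m)$. A positive form $\Omega$ is an \emph{eigenform} of $g$, with eigenvalue $c>0$, if $\Omega\circ g=c\,\Omega$. In this case $(\Omega\cdot A)\circ g=c\,\Omega\cdot g^{-1}A$, so $g$ preserves $K(\Omega)$.

For a positive $m$-form $\Omega$, $A,B\in\sA$ and $0\leq k\leq m$, put
$$\rho_k(\Omega;B,A):=\frac{\Omega(B^kA^{m-k})}{\Omega(A^m)}.$$
Inequality \eqref{eqrkt} below is the reverse Khovanskii--Teissier inequality; see \cite{LX17,Dang20}. With this constant, it was obtained for Lorentzian polynomials by Hu and Xiao \cite{HX23}. We include the proof because we need \eqref{eqcut} for limits of contractions.

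\begin{lem}\label{lemrkt}
If $k\leq m-1$ and $\Omega'\in K(\Omega)\setminus\{0\}$, then
\begin{equation}\label{eqcut}
\rho_k(\Omega';B,A)\leq2^k\rho_k(\Omega;B,A).
\end{equation}
If $k\leq m$ and $C$ is a product of $m-k$ elements of $\sA$, then
\begin{equation}\label{eqrkt}
\Omega(B^kC)\,\Omega(A^m)\leq2^{k(m-k)}\,\Omega(B^kA^{m-k})\,\Omega(A^kC).
\end{equation}
\end{lem}
\begin{proof}
For $D\in\sA$ and $0\leq j\leq m-1$, put
$$r_j:=\Omega(DB^jA^{m-1-j})/\Omega(B^jA^{m-j}).$$
For $j\geq1$, apply (F2) to $A,B,D$ and $\Theta=B^{j-1}A^{m-1-j}$. This gives $r_j\leq2r_{j-1}$. So $r_k\leq2^kr_0$, which is \eqref{eqcut} for $\Omega'=\Omega\cdot D$. The general case follows by continuity. Applying \eqref{eqcut} once for each factor of $C$ gives $\rho_k(\Omega\cdot C;B,A)\leq2^{k(m-k)}\rho_k(\Omega;B,A)$, which is \eqref{eqrkt}.
\end{proof}

\subsection{Exponents of an eigenform}
Let $g$ be an automorphism of $W$, and let $\Omega\in\sF_m$ be an eigenform of $g$ with eigenvalue $c$. Put $L_n:=g^nL$ for $n\in\Z$.

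\begin{lemdefi}\label{lemexp}
For $0\leq k\leq m$, the limit
$$\la_k(g,\Omega):=\lim_{n\to+\infty}\Omega(L_n^kL^{m-k})^{1/n}$$
exists in $\R_{>0}$ and does not depend on $L$. The numbers
$$\mu_k(g,\Omega):=\la_k(g,\Omega)/\la_{k-1}(g,\Omega),\qquad k=1,\dots,m,$$
are non-increasing in $k$, and their product is $c$. We call them the \emph{exponents} of $g$ along $\Omega$.
\end{lemdefi}
\begin{proof}
Put $a_k(n):=\rho_k(\Omega;L_n,L)$. As $\Omega$ is an eigenform, $a_k(n)=\rho_k(\Omega;L_{n+p},L_p)$ for every $p$. So \eqref{eqrkt}, with $B=L_{n+p}$, $A=L_p$ and $C=L^{m-k}$, gives
$$a_k(n+p)\leq2^{k(m-k)}a_k(n)a_k(p).$$
Choose $\epsilon>0$ with $L_1\geq\epsilon L$. Then $a_k(n)\geq\epsilon^{kn}$ for $n\geq0$, and Fekete's lemma gives a positive limit. It does not depend on $L$, by \eqref{eqspace} and monotonicity. By (F2), $a_{k-1}(n)a_{k+1}(n)\leq2a_k(n)^2$, so the $\la_k(g,\Omega)$ are log-concave. Finally $a_0(n)=1$ and $a_m(n)=c^n$.
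\end{proof}

For $\alpha>0$, put
\begin{equation}\label{eqAn}
A_n:=\alpha^{-n}L_n+\alpha^nL_{-n}\in\sA,\qquad
\sigma_k(\Omega,\alpha):=\min_{\#I=k}\ \sum_{i\in I}\Big|\log\frac{\mu_i(g,\Omega)}{\alpha}\Big|,
\end{equation}
where $I\subseteq\{1,\dots,m\}$. Thus $\sigma_k(\Omega,\alpha)=0$ exactly when $\alpha$ occurs at least $k$ times among the exponents. The following formula reads this multiplicity off intersection numbers.

\begin{pro}\label{promult}
For $0\leq k\leq m$,
$$\lim_{n\to+\infty}\frac1n\log\rho_k(\Omega;L,A_n)=-\sigma_k(\Omega,\alpha).$$
\end{pro}
\begin{proof}
Write $\la_j:=\la_j(g,\Omega)$, and write $u_n\approx v_n$ when $u_n/v_n=e^{o(n)}$. Since $\Omega\circ g=\la_m\Omega$,
\begin{equation}\label{eqtwo}
\begin{gathered}
\Omega(L_n^jL^{m-j})\approx\la_j^n,\qquad
\Omega(L^jL_{-n}^{m-j})\approx(\la_j/\la_m)^n,\\
\Omega(L_n^jL_{-n}^{m-j})\approx(\la_j^2/\la_m)^n.
\end{gathered}
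\end{equation}
Let $a+k+b=m$ and $M_n:=\Omega(L_n^aL^kL_{-n}^b)$. We claim that
\begin{equation}\label{eqthree}
M_n\approx(\la_a\la_{m-b}/\la_m)^n.
\end{equation}
For the intersection form, this is a case of the mixed degree formula \cite[Corollary 3.4]{Xie24}. In general, apply \eqref{eqrkt} twice, with exponent $a$, $B=L_n$ and $A=L$. For the form $\Omega$ and $C=L^kL_{-n}^b$, we get
$$M_n\,\Omega(L^m)\leq2^{a(m-a)}\,\Omega(L_n^aL^{m-a})\,\Omega(L^{m-b}L_{-n}^b).$$
For the $(a+k)$-form $\Omega\cdot L_{-n}^b$ and $C=L_{-n}^k$, we get
$$\Omega(L_n^aL_{-n}^{m-a})\,\Omega(L^{m-b}L_{-n}^b)\leq2^{ak}M_n\,\Omega(L^aL_{-n}^{m-a}).$$
By \eqref{eqtwo}, these are the upper and the lower bound in \eqref{eqthree}.

Put $x_i:=\log(\mu_i(g,\Omega)/\alpha)$, so that $x_1\geq\dots\geq x_m$. Expanding $A_n^{m-k}$ and using \eqref{eqthree}, we find
$$\lim_{n\to+\infty}\frac1n\log\Omega(L^kA_n^{m-k})=\max_{a+b=m-k}\Big(\sum_{i\leq a}x_i-\sum_{i>m-b}x_i\Big).$$
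The right side is at most the sum of the $m-k$ largest of the $|x_i|$. In a non-increasing list, the largest absolute value is attained by a non-negative first entry or by a non-positive last entry. Removing such an entry $m-k$ times shows that equality holds. Subtracting the same formula for $k=0$ proves the proposition.
\end{proof}

\begin{thm}\label{thmdelete}
Let $\Omega\in\sF_m$ and $\Omega'\in K(\Omega)$ be eigenforms of $g$, with eigenvalues $c$ and $c'$. Then the list of exponents of $g$ along $\Omega'$ is obtained from the list along $\Omega$ by deleting one entry, and this entry equals $c/c'$.
\end{thm}
\begin{proof}
Suppose that $\alpha$ occurs $k\geq1$ times along $\Omega'$. Then $k\leq m-1$ and $\sigma_k(\Omega',\alpha)=0$. By \eqref{eqcut},
$$\rho_k(\Omega';L,A_n)\leq2^k\rho_k(\Omega;L,A_n)\qquad\text{for all }n.$$
Proposition \ref{promult}, applied to both forms, gives $\sigma_k(\Omega,\alpha)\leq\sigma_k(\Omega',\alpha)=0$. So $\alpha$ occurs at least $k$ times along $\Omega$. Hence the list of length $m-1$ is contained, with multiplicities, in the list of length $m$. Their products are $c'$ and $c$, which determines the remaining entry.
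\end{proof}

\section{Lyapunov characters}

\subsection{Invariant flags}
Let $W$ be as above and let $Q$ be a positive $d$-form on $W$. Let $G$ be a group of automorphisms of $W$, all of which have $Q$ as an eigenform. We define Lyapunov characters of a subgroup of $G$ using the exponents $\mu_i(g,Q)$. Computing with $hL$ in place of $L$ shows that
\begin{equation}\label{eqconj}
\mu_i(hgh^{-1},Q)=\mu_i(g,Q)\qquad\text{for }g,h\in G.
\end{equation}

A \emph{flag} for a subgroup $H\subseteq G$ is a sequence $Q=\Omega_d,\Omega_{d-1},\dots,\Omega_m$ of common eigenforms of $H$, with $\Omega_{j-1}\in K(\Omega_j)$ for $m<j\leq d$. It is \emph{complete} if $m=0$. We call $H$ \emph{triangular} if every flag for $H$ extends to a complete one. The trivial group is triangular.

\begin{lem}\label{lemflag}
Let $\Omega_d,\dots,\Omega_0$ be a complete flag for $H$, and let $c_j(h)$ be the eigenvalue of $h$ on $\Omega_j$. Then $c_1/c_0,\dots,c_d/c_{d-1}$ are Lyapunov characters of $H$.
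\end{lem}
\begin{proof}
Each $c_j$ is a character. For $h\in H$, apply Theorem \ref{thmdelete} to the $d$ steps of the flag.
\end{proof}

\begin{lem}\label{lemextend}
Let $N\subseteq H$ be subgroups of $G$ with $[H,H]\subseteq N$. Assume that $N$ is triangular and that each of its Lyapunov characters is invariant under conjugation by $H$. Then $H$ is triangular.
\end{lem}
\begin{proof}
It suffices to add one term to a flag $\Omega_d,\dots,\Omega_m$ for $H$ with $m\geq1$. Extend it to a complete flag for $N$, and let $\psi$ be the character by which $N$ acts on the term of degree $m-1$. By Lemma \ref{lemflag}, $\psi$ is the quotient of $c_m|_N$ by a Lyapunov character of $N$. As $c_m$ is a character of $H$, it follows that $\psi$ is invariant under conjugation by $H$. Therefore the non-zero closed convex cone
$$K:=\{\Omega\in K(\Omega_m)\mid\Omega\circ x=\psi(x)\Omega\text{ for all }x\in N\}$$
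is stable under the operators $T_h:\Omega\mapsto\Omega\circ h$, $h\in H$.

We check that these operators commute on $K$, by the usual argument for nilpotent groups acting on cones (compare \cite{CG74}). Let $a,b\in H$. Since $[H,H]\subseteq N$, there is $s>0$ with $T_aT_b=sT_bT_a$ on $K$. Hence $T_a^nT_b^n=s^{n^2}T_b^nT_a^n$ on $K$. By \eqref{eqspace} and monotonicity, there is $c>1$ such that $T_a$ and $T_b$ multiply $\Omega(L^{m-1})$ by a factor in $[c^{-1},c]$, for every $\Omega\in K\setminus\{0\}$. So $c^{-4n}\leq s^{n^2}\leq c^{4n}$ for all $n\geq1$, and $s=1$. Lemma \ref{lemray} now gives a common eigenform of $H$ in $K$.
\end{proof}

\begin{thm}\label{thmtriang}
If $G$ is abelian, it is triangular. If $G$ is virtually solvable, it has a triangular subgroup of finite index.
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{lemextend} with $N=\{1\}$. For the second, we may assume that $G$ is solvable, with derived series $G=G^{(0)}\supseteq\dots\supseteq G^{(l)}=\{1\}$. By descending induction on $j$, we construct subgroups $G_j$ of finite index such that $N_j:=G_j\cap G^{(j)}$ is triangular. Start with $G_l:=G$.

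Suppose that $G_j$ is given, with $j\geq1$. It normalizes $N_j$. By \eqref{eqconj} and Lemma \ref{lemsep}, it permutes the Lyapunov characters of $N_j$. Let $G_{j-1}\subseteq G_j$ be the subgroup fixing each of them. It has finite index and contains $N_j$. Then
$$[N_{j-1},N_{j-1}]\subseteq G_j\cap G^{(j)}=N_j\subseteq N_{j-1},$$
and $N_{j-1}$ is triangular by Lemma \ref{lemextend}. For $j=0$ we have $N_j=G_j$, which is the required subgroup.
\end{proof}

\subsection{The space of b-divisor classes}\label{secb}
Let $\sA\subseteq\sP\subseteq\bN(X)$ be the cone of big and nef classes and the cone of pseudo-effective classes. Let $Q$ be the intersection form, and let $L$ be an ample class on $X$. Condition \eqref{eqspace} holds, and a class $D$ is big if and only if $D\geq\epsilon L$ for some $\epsilon>0$. We use the following standard facts, each of which is checked on a single model.
\begin{enumerate}
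\item[(G1)] A pseudo-effective class has non-negative intersection with $d-1$ nef classes.
\item[(G2)] (Hodge index theorem; see \cite[Proposition 2.9]{Hu20}.) If $d\geq2$ and $\Theta$ is a product of $d-2$ nef classes, then the bilinear form $q(D,D'):=(D\cdot D'\cdot\Theta)$ has positive index at most one.
\item[(G3)] (Siu's inequality; see \cite[Theorem 2.2.15]{Laz04}.) For $A,B\in\sA$, we have $B\leq d\,\rho_1(Q;B,A)\,A$.
\item[(G4)] For a dominant rational self-map $f$, the map $f^*$ is injective, $f^*\sA\subseteq\sA$ and $Q\circ f^*=\deg(f)\,Q$. A class $D$ is pseudo-effective if and only if $f^*D$ is.
\end{enumerate}
If $\bk$ is not algebraically closed, (G2) and (G3) follow by passing to a reduced irreducible component over $\overline{\bk}$, since these components are Galois conjugate.

The form $Q$ is positive. Indeed, (F1) follows from (G1). For (F2), write $B=bA+B_0$ and $C=cA+C_0$, with $B_0,C_0$ orthogonal to $A$ for $q$. Then $b,c>0$. From $q(B,B)\geq0$ and $q(C,C)\geq0$ we get
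$$-q(B_0,B_0)\leq b^2q(A,A),\qquad-q(C_0,C_0)\leq c^2q(A,A).$$
By (G2), $q$ is negative semi-definite on $A^\perp$, so the Cauchy--Schwarz inequality gives $q(B_0,C_0)\leq bc\,q(A,A)$. Hence $q(B,C)\leq2bc\,q(A,A)$, which is (F2).

Birational maps act on $\bN(X)$ by automorphisms. For a commutative semigroup $\Gamma$ of dominant maps, we invert the pullbacks formally. Let $\hW$ be the space of fractions $D/h$, with $D\in\bN(X)$ and $h\in\Gamma$, where $D/h=D'/h'$ if $h'^*D=h^*D'$. It contains $\bN(X)$ through $D\mapsto(h^*D)/h$, and each $f^*$ extends to a bijection of $\hW$. The cones $\sA$ and $\sP$ of $\hW$ consist of the fractions $D/h$ with $D$ in the corresponding cone of $\bN(X)$. We put
$$Q\big((D_1/h)\cdots(D_d/h)\big):=(D_1\cdots D_d)/\deg(h).$$
By (G4), this is well defined, and the order on $\hW$ restricts to that on $\bN(X)$. Finitely many fractions have a common denominator, so \eqref{eqspace}, (F1), (F2) and (G3) hold in $\hW$. We call $D\in\hW$ big if $D\geq\epsilon L$ for some $\epsilon>0$. The $f^*$ generate an abelian group of automorphisms of $\hW$ with eigenform $Q$.

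\begin{proof}[Proof of Theorem \ref{thmcharintro}]
By definition, $\mu_i(f^*,Q)=\mu_i(f)$. Apply Theorem \ref{thmtriang} and Lemma \ref{lemflag} to the group generated by the pullbacks. For (i) it acts on $\hW$, and for (ii) it acts on $\bN(X)$. Although $f\mapsto f^*$ reverses products, characters pull back to characters, because $\R_{>0}$ is abelian.
\end{proof}

\begin{exe}
The passage to a subgroup in Theorem \ref{thmcharintro}(ii) is necessary. Consider the monomial maps of the plane given by
$$M=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Since $JMJ^{-1}=M^{-1}$, they generate a solvable group, and every character of this group takes the value $1$ at $M$. But $\mu_1(M)=(3+\sqrt5)/2$.
\end{exe}

\begin{rem}\label{remkahler}
Let $X$ be a compact K\"ahler manifold. Define $\bN(X)$ as the direct limit of the spaces $H^{1,1}(X',\R)$ over the K\"ahler modifications $X'\to X$, and take for $L$ a K\"ahler class. Then \eqref{eqspace} and (G1)--(G4) hold, with meromorphic maps in (G4). Here (G2) is the mixed Hodge--Riemann relation \cite{DN06}. Property (G3) follows from Popovici's theorem \cite{Pop16}: if $A,B$ are nef and $(A^d)>d\,(A^{d-1}\cdot B)$, then $A-B$ is big. The proofs of Theorems \ref{thmcharintro} and \ref{thmbigintro} use no other geometric input, so both theorems hold in this setting.
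\end{rem}

\section{The spectrum for the big cone}

Let a commutative semigroup $\Gamma$ act on $X$ by dominant rational maps. We work in the space $\hW$ of Section \ref{secb}.

We use the Hahn--Banach theorem in the following form. If a non-empty convex cone is open along every line and misses a subspace, then some linear form vanishes on the subspace and is positive on the cone. This applies to the cone of big classes. A linear form which is positive on big classes is non-negative on $\sP$, since $E+\epsilon L$ is big for $E\in\sP$ and $\epsilon>0$.

We first treat a single $f\in\Gamma$. For $\alpha>0$, put $T:=\alpha^{-1}f^*$. The class $A_n$ of \eqref{eqAn} is then $T^nL+T^{-n}L$. Part (i) of the next lemma is a symmetric form of the recursive inequality \cite[Theorem 3.7]{Xie24}.

\begin{lem}\label{lemone}
\begin{enumerate}
\item[(i)] If $\alpha\notin\{\mu_1(f),\dots,\mu_d(f)\}$ and $B\in\hW$ is big, then there are positive numbers $\epsilon_n\to0$ with $B\leq\epsilon_n(T^nB+T^{-n}B)$.
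\item[(ii)] If $\alpha\in\{\mu_1(f),\dots,\mu_d(f)\}$, then $(f^*-\alpha)\hW$ contains no big class.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\sigma_1(Q,\alpha)>0$, so $\rho_1(Q;L,A_n)\to0$ by Proposition \ref{promult}. For $B=L$, the assertion follows from (G3). In general $c^{-1}L\leq B\leq cL$ for some $c>0$, and it suffices to multiply $\epsilon_n$ by $c^2$.

(ii) Suppose that $TN-N$ is big. After scaling $N$, we have $TN-N\geq2L$ and $-cL\leq N\leq cL$ for some $c>0$. Put $\theta:=1+c^{-1}$. Then
$$TN-\theta N\geq L,\qquad TN-\theta^{-1}N\geq0.$$
For $n\geq1$, two telescoping sums give
\begin{align*}
\theta^{-n}T^nN-N&=\sum_{j=0}^{n-1}\theta^{-j-1}T^j(TN-\theta N)\geq\theta^{-1}L,\\
N-\theta^{-n}T^{-n}N&=\sum_{j=1}^{n}\theta^{1-j}T^{-j}(TN-\theta^{-1}N)\geq0.
\end{align*}
Adding them, we get
$$\theta^{-1}L\leq\theta^{-n}(T^nN-T^{-n}N)\leq c\,\theta^{-n}A_n.$$
Intersecting with $A_n^{d-1}$ yields $\rho_1(Q;L,A_n)\leq c\,\theta^{1-n}$. This contradicts Proposition \ref{promult}, because $\sigma_1(Q,\alpha)=0$ and $\theta>1$.
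\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbigintro}]
Let $\chi$ be a character different from $\chi_1,\dots,\chi_d$. By Lemma \ref{lemsep}, there is $f\in\Gamma$ such that $\alpha:=\chi(f)$ differs from every $\chi_i(f)$, hence from every $\mu_i(f)$. Pick a big class $B\in W$. By Lemma \ref{lemone}(i), $T^nB+T^{-n}B\geq3B$ for large $n$. Applying $T^n$, we get
$$(T^n-1)^2B\geq T^nB.$$
So $(T^n-1)^2B$ is big, and it lies in $(f^*-\alpha)W$. This proves the last assertion of the theorem and the inclusion $\subseteq$.

Conversely, fix $i$. Choose $f\in\Gamma$ at which the distinct characters among $\chi_1,\dots,\chi_d$ take distinct values. By Lemma \ref{lemone}(ii) and the Hahn--Banach theorem, the closed convex cone
$$K:=\{\gamma\in\sF_1\mid\gamma\circ f^*=\chi_i(f)\gamma\}$$
of linear forms on $\hW$ is non-zero. It is stable under $\Gamma$, since $\Gamma$ is commutative. By Lemma \ref{lemray}, it contains a common eigenform $\gamma$ of $\Gamma$. Let $\psi$ be its character.

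The form $\gamma$ vanishes on $I_\psi(W)$ and is positive on big classes. So $\psi\in\Sp(\Gamma,\Bigc(W))$, and by the first part $\psi=\chi_j$ for some $j$. As $\chi_j(f)=\psi(f)=\chi_i(f)$, the choice of $f$ gives $\psi=\chi_i$.
\end{proof}

\section{The spectrum for the ample cone}

Now let the commutative semigroup $\Gamma$ act by surjective endomorphisms. Each $f^*$ is injective on $N^1(X)_\R$, hence bijective. So $f$ is finite, and $f^*$ maps the ample cone onto itself. Let $\NE(X)\subseteq N_1(X)_\R$ be the closed cone of curves. For an ample class $L$, the subsets of $\NE(X)$ of bounded $L$-degree are relatively compact.

A \emph{$\chi$-eigenclass} is a non-zero $\gamma\in\NE(X)$ such that $f_*\gamma=\chi(f)\gamma$ for all $f\in\Gamma$. The Hahn--Banach theorem and Kleiman's criterion give
\begin{equation}\label{eqdual}
\chi\in\Sp(\Gamma,\Amp(X))\iff\text{there is a }\chi\text{-eigenclass}.
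\end{equation}

\subsection{Support of an eigenclass}
For a closed subset $Y\subseteq X$, let $\NE(Y,X)\subseteq\NE(X)$ be the closed cone generated by the curves contained in $Y$. We call $Y$ \emph{stable} if $h(Y)\subseteq Y$ for all $h\in\Gamma$.

\begin{pro}\label{prosupport}
Let $\gamma$ be a $\chi$-eigenclass, where $\chi$ is not a Lyapunov character of the action on $X$. Then $\gamma\in\NE(Y,X)$ for some stable closed subset $Y\neq X$.
\end{pro}
\begin{proof}
Consider the subspace
$$U:=\{\eta\in N_1(X)_\R\mid c\gamma\pm\eta\in\NE(X)\text{ for some }c>0\}.$$
It is preserved by $h_*$ for every $h\in\Gamma$.

We claim that some big class is orthogonal to $U$. Otherwise, the Hahn--Banach theorem gives $\eta\in U$ which is positive on $\Bigc(X)$. Choose $f\in\Gamma$ such that $\alpha:=\chi(f)$ is not an exponent of $f$, and put $T:=\alpha^{-1}f^*$. For all $n\in\Z$, the class $T^nL\in N^1(X)_\R$ is ample, so
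$$(T^nL\cdot\eta)\leq c\,(T^nL\cdot\gamma)=c\,(L\cdot\gamma).$$
By Lemma \ref{lemone}(i), $0<(L\cdot\eta)\leq2c\,\epsilon_n(L\cdot\gamma)$ with $\epsilon_n\to0$. This is absurd, and the claim follows.

Write such a big class as $B=A+E$, with $A$ ample and $E$ an effective $\R$-Cartier divisor. The closed set
$$Y:=\bigcap_{h\in\Gamma}h^{-1}(\Supp E)$$
is stable and different from $X$. By noetherianity, finitely many elements $h_1,\dots,h_s$ suffice in this intersection. If an irreducible curve $C$ is not contained in $h_j^{-1}(\Supp E)$, then
\begin{equation}\label{eqcurve}
(h_j^*B\cdot C)\geq(h_j^*A\cdot C).
\end{equation}

Write $\gamma$ as a limit of classes of effective real $1$-cycles $Z_p$. Split $Z_p=Z_{p,0}+\dots+Z_{p,s}$ into effective cycles, so that $Z_{p,0}$ is supported in $Y$ and, for $j\geq1$, no component of $Z_{p,j}$ lies in $h_j^{-1}(\Supp E)$. All these cycles have bounded degree. After passing to a subsequence, the class of $Z_{p,j}$ converges to some $\eta_j\in\NE(X)$, and $\gamma=\eta_0+\dots+\eta_s$. In particular $\eta_j\in U$. For $j\geq1$, \eqref{eqcurve} gives
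$$0=(B\cdot h_{j*}\eta_j)\geq(h_j^*A\cdot\eta_j).$$
Since $h_j^*A$ is ample, $\eta_j=0$. Thus $\gamma=\eta_0\in\NE(Y,X)$.
\end{proof}

\subsection{Computation of the spectrum}

\begin{proof}[Proof of Theorem \ref{thmampintro}]
Let $V$ be $\Gamma$-periodic with period $r$, and let $\chi=\chi_{V,i}$. Apply Theorem \ref{thmbigintro} to the action $f\mapsto f^r|_V$ and to $W=N^1(V)_\R$. Since ample classes are big, \eqref{eqdual} gives a $\chi^r$-eigenclass on $V$. Its image in $N_1(X)_\R$ has positive $L$-degree. So the $\Gamma$-stable closed convex cone
$$\{\gamma\in\NE(X)\mid(f^r)_*\gamma=\chi(f)^r\gamma\text{ for all }f\in\Gamma\}$$
is non-zero. By Lemma \ref{lemray}, it contains a $\psi$-eigenclass for some character $\psi$. Then $\psi^r=\chi^r$, so $\psi=\chi$. By \eqref{eqdual}, $\chi\in\Sp(\Gamma,\Amp(X))$.

We prove the other inclusion by induction on $d$. Let $\gamma$ be a $\chi$-eigenclass. If $\chi$ is a Lyapunov character of the action on $X$, take $V=X$. Otherwise, Proposition \ref{prosupport} gives a stable closed subset $Y\neq X$ with $\gamma\in\NE(Y,X)$. Choose a minimal one. For $h\in\Gamma$, the closed set $h(Y)\subseteq Y$ is stable by commutativity, and
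$$\gamma=\chi(h)^{-1}h_*\gamma\in\NE(h(Y),X).$$
Hence $h(Y)=Y$. So $h$ permutes the irreducible components $V_1,\dots,V_s$ of $Y$, and $h^r(V_j)=V_j$ for $r:=s!$.

Let $\iota_j:V_j\to X$ be the inclusions, and put
$$\Sigma:=\Big\{(\gamma_j)\in\prod_{j=1}^s\NE(V_j)\ \Big|\ \sum_j\iota_{j*}\gamma_j=\gamma\Big\}.$$
This set is convex, and it is compact because the $L$-degrees of the $\gamma_j$ add up to $(L\cdot\gamma)$. It is non-empty: approximate $\gamma$ by effective cycles in $Y$, distribute their components among the $V_j$, and pass to a convergent subsequence. The commuting linear maps
$$(\gamma_j)\longmapsto\big(\chi(h)^{-r}(h^r|_{V_j})_*\gamma_j\big),\qquad h\in\Gamma,$$
preserve $\Sigma$. By the Markov--Kakutani theorem, they have a common fixed point $(\gamma_j)\in\Sigma$.

Some $\gamma_j$ is non-zero. Then $1\leq\dim V_j<d$, so this case does not occur when $d=1$. The class $\gamma_j$ is a $\chi^r$-eigenclass for the action $h\mapsto h^r|_{V_j}$. By induction, there are a subvariety $V\subseteq V_j$ and $r'\geq1$ such that $h^{rr'}(V)=V$ for all $h\in\Gamma$, and $\chi^{rr'}$ is a Lyapunov character of $h\mapsto h^{rr'}|_V$. So $V$ is $\Gamma$-periodic and $\chi=\chi_{V,i}$ for some $i$.
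\end{proof}

\begin{rem}
Let $f\in\Gamma$ and $\alpha\in\Sp(f^*,\Amp(X))$. Lemma \ref{lemray}, applied to $\NE(X)\cap\ker(f_*-\alpha)$, shows that $\alpha=\chi(f)$ for some $\chi\in\Sp(\Gamma,\Amp(X))$. So in Xie's formula for the ample spectrum of $f$, it is enough to use the subvarieties which are periodic under all of $\Gamma$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{coreigen}]
Put $W:=N^1(X)_\R$ and $E_S:=\bigoplus_{\chi\in S}E_\chi$. For a character $\chi$, let $E'_\chi$ be the real part of the sum of all the other joint generalized eigenspaces in $W\otimes\C$. Then $W=E_\chi\oplus E'_\chi$. On each of these other eigenspaces some $f^*-\chi(f)$ is invertible, so $E'_\chi\subseteq I_\chi(W)$.

If there is $\chi\in\Sp(\Gamma,\sC)\setminus S$, then $E_S\subseteq I_\chi(W)$, and $E_S$ misses $\sC$. Conversely, suppose that $E_S$ misses $\sC$. The linear forms which vanish on $E_S$ and are non-negative on $\sC$ form a non-zero $\Gamma$-stable closed convex cone. By Lemma \ref{lemray}, it contains a common eigenvector $\gamma$, with character $\psi$. As $\gamma$ is positive on $\sC$ and vanishes on $I_\psi(W)$, we have $\psi\in\Sp(\Gamma,\sC)$. As $\gamma$ is non-zero and vanishes on $E'_\psi$, it does not vanish on $E_\psi$. So $\psi\notin S$. The last assertion follows from Theorem \ref{thmbigintro}.
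\end{proof}

\section{An application to groups of birational maps}

\begin{proof}[Proof of Corollary \ref{corgroups}]
Suppose that a subgroup $H\subseteq\Bir(X)$ has Lyapunov characters $\chi_1,\dots,\chi_d$. For $g\in H$, we have $\prod_i\chi_i(g)=\deg(g)=1$ and $\max_i\chi_i(g)=\la_1(g)$. So
$$\Lambda:=(\log\chi_1,\dots,\log\chi_d):H\longrightarrow\Big\{x\in\R^d\ \Big|\ \sum_ix_i=0\Big\}\simeq\R^{d-1}$$
is a homomorphism with kernel $H_0$. Hence (i) follows from Theorem \ref{thmcharintro}(ii).

For (ii), assume that $G$ contains no non-abelian free group. A pseudo-automorphism $g$ acts on the N\'eron--Severi lattice by the strict transform $g^\sharp$ of divisors, and $(g\circ h)^\sharp=h^\sharp g^\sharp$. Let $N$ be the kernel of this action of $G$. A free subgroup of $G/N$ would lift to $G$. So $G/N$ is virtually solvable, by the Tits alternative \cite{Tits72}: a linear group in characteristic zero either contains a non-abelian free group or is virtually solvable.

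Let $L$ be an ample divisor and $x\in N$. Then $x^\sharp L$ is ample. Being an isomorphism in codimension one, $x$ identifies the section rings of $L$ and $x^\sharp L$, so it is an automorphism. Thus $x^*L=L$ in $\bN(X)$. Since $N$ is normal, it acts trivially on the span $W\subseteq\bN(X)$ of the classes $g^*L$, $g\in G$. With the cones $\sA\cap W$ and $\sP\cap W$, this space satisfies \eqref{eqspace}, and $Q$ restricts to a positive form on it. The pullbacks form a virtually solvable group of automorphisms of $W$. By Theorem \ref{thmtriang} and Lemma \ref{lemflag}, a subgroup $H$ of finite index in $G$ has Lyapunov characters.

It remains to show that $\Lambda(H)$ is discrete. By the projection formula,
$$\la_1(g)=\lim_{n\to\infty}\big((g^\sharp)^nL\cdot L^{d-1}\big)^{1/n}.$$
The map $g^\sharp$ preserves the pseudo-effective cone, $L$ lies in its interior, and $L^{d-1}$ is positive on its non-zero elements. So $\la_1(g)$ is the spectral radius of the integer matrix $g^\sharp$. Integer matrices of a fixed size and of spectral radius at most $2$ have only finitely many characteristic polynomials. Hence there is $\epsilon>0$ such that $\log\la_1(g)\notin(0,\epsilon)$ for all $g\in G$. Then $0$ is the only point of $\Lambda(H)$ in the open set $\{\max_ix_i<\epsilon\}$. So $\Lambda(H)$ is a discrete subgroup of $\R^{d-1}$, and is free abelian of rank at most $d-1$.
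\end{proof}

\end{document}
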